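# Asymptotic formulas for the electric correlation functions of the Aztec diamond

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotics, with all constants, of the multi-point electric correlations of domino tilings of the Aztec diamond, for complex charges including the value $1/2$. We also prove the product formula conjectured by Kim, Yoo, Choi, Kwon and Won for the parity of the central height.

## 1. Introduction

Let $u$ and $v$ be the sum and the difference of the Cartesian coordinates. The Aztec diamond of order $n$ is the union of the unit lattice squares whose centres satisfy $|u|,|v|\le n$. Centres have $u+v$ odd and vertices have $u+v$ even. The diagonal with a given $u$ contains $L$ squares, where $L\in\{n,n+1\}$ and $L\equiv u \pmod 2$. We call it short or long accordingly.

In a domino tiling, call a square a *particle* if its domino joins a short diagonal $u$ to the long diagonal $u+1$. For a vertex $p=(u,v)$, let $H(p)$ be the number of particles $(u,v')$ with $v'>v$. Thurston's height function is $\pm4H$ plus a function which does not depend on the tiling. For a uniformly random tiling the electric correlation functions are

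$$C(\beta)=\mathbb E\exp\Big(2\pi i\sum_{j=1}^k\beta_jH(p_j)\Big).\tag{1}$$

They have period $1$ in each $\beta_j$. For $\beta_j=1/2$ they describe the vorticity order of Shakti spin ice [1].

The Gaussian free field suggests that (1) behaves as a power of $n$. It does not prove this, and it gives no amplitude, because (1) is sensitive to the height at a single lattice site. We compute the asymptotics of (1) here.

To a vertex $p$ we attach

$$N=\frac{L-u}{2},\qquad x=\frac{L-v}{2},\qquad A=\frac uL,\qquad B=\frac vL,\tag{2}$$

so that $N$ is the number of particles on its diagonal. Inside the arctic circle $A^2+B^2=1$ we put

$$z_p=\frac{B+i\sqrt{1-A^2-B^2}}{1+A},\qquad 
\rho_p=\frac{2L\,(1-A^2-B^2)^{3/2}}{\sqrt{(1-A^2)(1-B^2)}},\tag{3}$$

$$\mu_p=\frac1\pi\big[N\arg z_p-x\arg(1-z_p)-(L-x)\arg(1+z_p)\big],\tag{4}$$

with principal arguments. A subscript $j$ refers to $p_j$. With $G$ the Barnes function, define

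$$F(\beta)=\prod_{j=1}^kG(1+\beta_j)G(1-\beta_j)\,\rho_j^{-\beta_j^2}e^{2\pi i\beta_j\mu_j}\prod_{i<j}\Big|\frac{z_i-z_j}{z_i-\bar z_j}\Big|^{2\beta_i\beta_j}.\tag{5}$$

We prove two formulas.

**The asymptotic formula.** Fix $k$, $\varepsilon>0$ and $K$. There is a $c>0$ such that, uniformly for $A_j^2+B_j^2\le1-\varepsilon$, $A_{j+1}-A_j\ge\varepsilon$, $|\mathrm{Re}\,\beta_j|\le1/2$ and $|\mathrm{Im}\,\beta_j|\le K$,

$$C(\beta)=\sum_{\nu\in\{-1,0,1\}^k}F(\beta+\nu)+O\Big(n^{-c}\prod_j\big|\rho_j^{-\beta_j^2}e^{2\pi i\beta_j\mu_j}\big|\Big).\tag{6}$$

**The product formula.** At the centre, $\mathbb E(-1)^H=0$ for $n\equiv1,2\pmod4$, while for $n=4m-1$ and $n=4m$

$$\mathbb E(-1)^{H}=(-1)^m\,2^{-2m(2m-1)}\prod_{\substack{1\le j<4m\\ j\text{ odd}}}j^{\min(4m-j,\;3j-4m)}.\tag{7}$$

By periodicity, (6) covers all complex charges. It is stated for points with separated values of $A$. By reflection it also holds if instead the values of $B$ are separated (section 3.3), so it applies to any two macroscopically separated points. For $k\ge3$ we do not treat configurations in which both separations fail.

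Section 2 reviews earlier work. Section 3 proves (7), checks it against (6) and draws consequences. The proof of (6) occupies sections 4 to 6.

## 2. History

The arctic circle was found by Jockusch, Propp and Shor [2] and the limit shape by Cohn, Elkies and Propp [3]. Johansson [4] identified the particles with the Krawtchouk ensemble and its multi-line extension, and proved a central limit theorem for heights. The Gaussian free field limit is treated in [5] and [6]. These limit theorems do not control (1) at fixed $\beta\ne0$.

Electric correlations at fixed charge were studied by Pinson [7] and by Dubédat [8]. Dubédat proved power laws for isoradial dimers in the whole plane, where the mean height is flat. We know of no earlier formula such as (6) for a dimer model with frozen regions.

The factor $G(1+\beta)G(1-\beta)$ and the sum over integer shifts are familiar from Toeplitz and Hankel determinants with jumps [9, 10, 11]. A multi-time formula of Fisher–Hartwig type was proved for unitary Brownian motion by Bourgade and Falconet [12]. Those results concern continuous ensembles.

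In 2026 Kim, Yoo, Choi, Kwon and Won [1] showed that the vorticity of Shakti spin ice is, up to a known sign, the parity of the height. The absolute value of (7) is their Conjecture 1, which they checked exactly for $m\le8$. From a Gaussian approximation they also predicted that the order decays as $n^{-1/4}$, with a phase set by the mean height.

Our proof uses the Riemann–Hilbert method of [13], the steepest descent method of [14], and a residue formula for derivatives with respect to monodromy of the kind introduced in [15, 16]. The idea of studying several lines through orthogonal polynomials of degree close to $N$ appears in Duits [17].

## 3. Special cases

### 3.1 The centre with $\beta=1/2$

Put $M=L-1$, and let $K_l(y)$ be the coefficient of $z^l$ in $(1+z)^{M-y}(1-z)^y$. These Krawtchouk polynomials are orthogonal for the weight $w(y)=2^{-M}\binom My$, with squared norms $\binom Ml$. By [4], or by (16) below,

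$$\mathbb E(-1)^H=\det(\delta_{ll'}-2\Pi_{ll'})_{0\le l,l'<N},\qquad 
\Pi_{ll'}=\frac{\sum_{y<x}w(y)K_l(y)K_{l'}(y)}{\sqrt{\binom Ml\binom M{l'}}}.\tag{8}$$

At the centre $x=N=L/2$. The symmetry $K_l(M-y)=(-1)^lK_l(y)$ gives $\Pi_{ll'}=\delta_{ll'}/2$ when $l-l'$ is even. For the other entries we use

$$(M-y)K_l(y+1)+yK_l(y-1)=(M-2l)K_l(y)$$

and $K_l(N-1)=(-1)^lK_l(N)=(-1)^{\lfloor l/2\rfloor}\binom{N-1}{\lfloor l/2\rfloor}$. Summation by parts gives

$$\sum_{y<N}wK_{2i}K_{2j+1}=Nw(N-1)\,\frac{(-1)^{i+j}\binom{N-1}i\binom{N-1}j}{2j-2i+1}.\tag{9}$$

The matrix in (8) therefore couples even indices only to odd ones, and its determinant vanishes for odd $N$. For $N=2m$,

$$\mathbb E(-1)^H=(-1)^m\Big[\frac{(4m-1)!!}{(4m-2)!!}\Big]^{2m}\frac{\prod_{i<m}\binom{2m-1}i^4}{\prod_{l<2m}\binom{4m-1}l}\;\det\Big(\frac1{2j-2i+1}\Big)_{0\le i,j<m}^2.\tag{10}$$

The Cauchy determinant equals $\prod_{l=1}^{m-1}(1-1/4l^2)^{l-m}$, which is $(\pi/2)^m$ times the critical diagonal Ising correlation [18]. Its square is $\prod_{j<2m}j^{(-1)^j(4m-2j)}$.

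Now use $\prod_{l=0}^M\binom Ml=\prod_{j=1}^Mj^{2j-M-1}$. The numerator in (10) becomes $\prod_{j<2m}j^{4j-4m}$. The bracket and the denominator together give

$$\prod_{j<4m,\ j\text{ odd}}j^{4m-j}\;\prod_{j<2m}(2j)^{-2j}.$$

Apart from $2^{-2m(2m-1)}$ and $\prod_{j\text{ odd}}j^{4m-j}$, each $j<2m$ thus carries the exponent $(2j-4m)(1-(-1)^j)$. This proves (7).

At the centre $\rho=8m$ and $\mu=m$. Since $G(\frac12)G(\frac32)=2^{1/12}e^{3\zeta'(-1)}$, formula (6) gives the leading term $(-1)^m2^{1/3}e^{3\zeta'(-1)}m^{-1/4}$. This agrees with the expansion of (7) obtained in [1].

### 3.2 The case $\beta_j=1/2$ at general points

Here $2^k$ terms of (6) have the same order, and

$$\mathbb E\prod_j(-1)^{H(p_j)}=\prod_j\frac{2^{1/12}e^{3\zeta'(-1)}}{\rho_j^{1/4}}\sum_{s\in\{\pm1\}^k}e^{i\pi\sum s_j\mu_j}\prod_{i<j}\Big|\frac{z_i-z_j}{z_i-\bar z_j}\Big|^{s_is_j/2}+O(n^{-k/4-c}).\tag{11}$$

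For $k=1$ the leading term is $2^{13/12}e^{3\zeta'(-1)}\rho_p^{-1/4}\cos\pi\mu_p$. Together with (12), this proves the exponent and the phase predicted in [1] throughout the liquid region, and it supplies the amplitude.

### 3.3 The limit $\beta\to0$

Cauchy's estimate allows us to differentiate (6). With errors $O(n^{-c})$, and with $\gamma_E$ Euler's constant,

$$\mathbb EH(p)=\mu_p,\qquad \mathrm{Var}\,H(p)=\frac{\log\rho_p+1+\gamma_E}{2\pi^2},\tag{12}$$

$$\mathrm{Cov}(H(p_1),H(p_2))=-\frac1{2\pi^2}\log\Big|\frac{z_1-z_2}{z_1-\bar z_2}\Big|.\tag{13}$$

Formula (13) is the Green function of the free field limit.

Exchanging $u$ and $v$ changes $H$ only by a sign and a deterministic shift. It preserves $\rho_p$ and replaces $z_p$ by $(1-\bar z_p)/(1+\bar z_p)$, which preserves (13). By (12) it changes $\mu_p$ in the same way as $H$, up to $O(n^{-c})$. Hence (6) also holds for points with separated values of $B$.

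### 3.4 The case $\beta=1/4$

Superpose two independent tilings, and let $\mathcal N$ be the number of loops surrounding $p$. Given the loops, the difference of the two values of $H(p)$ is a sum of $\mathcal N$ independent signs. Therefore $\mathbb E(\cos2\pi\beta)^{\mathcal N}=C(\beta)C(-\beta)$, and in particular

$$\mathbb P(\mathcal N=0)=G(\tfrac34)^2G(\tfrac54)^2\,\rho_p^{-1/8}\,(1+O(n^{-c})).\tag{14}$$

## 4. The determinant representation

Number the squares of a diagonal $y=0,\dots,L-1$ in order of decreasing $v$. Then $H(p)$ counts the particles with $y<x$. The Laurent polynomials

$$\varphi_y(z)=z^{-N}(1+z)^{L-1-y}(1-z)^y\tag{15}$$

form a basis of the space $V_u$ spanned by $z^i$, $-N\le i<L-N$. Represent the particle configuration $y_1<\dots<y_N$ by $\varphi_{y_1}\wedge\dots\wedge\varphi_{y_N}$.

From a short diagonal to the next long one, each particle moves from $y$ to $y$ or $y+1$. Since $\varphi^{\rm long}_y+\varphi^{\rm long}_{y+1}=2\varphi_y^{\rm short}$, the transfer map is a multiple of the inclusion.

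From a long diagonal to the next short one, the remaining squares can be covered if and only if $y_1\le y_1'<y_2\le\dots\le y'_{N-1}<y_N$, and the covering is then unique. Contract with the functional that takes the coefficient of $z^{-N}$. This sends the configuration to

$$(\varphi_{y_2}-\varphi_{y_1})\wedge\dots\wedge(\varphi_{y_N}-\varphi_{y_{N-1}}).$$

Since $\varphi^{\rm long}_{y+1}-\varphi^{\rm long}_y=-2\varphi_y^{\rm short}$, this is a multiple of the sum over all interlacing configurations. The transfer map therefore removes the monomial $z^{-N}$, which plays no further part.

Put $t_j=e^{2\pi i\beta_j}$. Let $M_j$ act on $V_{u_j}$ by multiplying $\varphi_y$ by $t_j$ for $y<x_j$ and by $1$ otherwise. Let it fix all other monomials $z^i$, $-n\le i\le n$. The initial state is a multiple of $z^{-n}\wedge\dots\wedge z^{-1}$. Writing $P_-$ for the projection on negative powers, we obtain

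$$C(\beta)=\det(P_-M_k\cdots M_1P_-),\tag{16}$$

where the normalization is fixed by $\beta=0$.

Now drop the index $j$, and put $\gamma=t-1$ and

$$\Phi(z)=z^{-N}(1-z)^x(1+z)^{L-x}.$$

Write $[\,\cdot\,]_a$ for the principal part at $a$, and $[\,\cdot\,]_\infty$ for the polynomial part. The function $\varphi_y/\Phi$ vanishes at infinity. Its only pole is at $1$ if $y<x$ and at $-1$ otherwise. Hence on $V_u$

$$M=1+\gamma\Pi,\qquad \Pi f=\Phi\,[f/\Phi]_1.\tag{17}$$

By Krawtchouk orthogonality, the $\varphi_y$ are orthogonal when the monomials $z^i$ are taken to be orthogonal with norms $\omega(i)$, where

$$\omega(0)=1,\qquad \frac{\omega(i)^2}{\omega(i-1)^2}=\frac{N+i}{L-N-i}.\tag{18}$$

So $\Pi$ is an orthogonal projection, and the numerical range of $P_-MP_-$ lies on the segment $[1,t]$.

Until section 6.2 we fix $\eta>0$ and assume $|\mathrm{Re}\,\beta|\le\frac12-\eta$. Implied constants may depend on $\eta$, but the exponents in our final error terms do not. The segment $[1,t]$ stays away from $0$, so

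$$\tau=\det(P_-MP_-)\ne0.$$

Split $f=f_-+f_+$ into negative and nonnegative powers. The equation $g=Mf$ can then be solved in the form

$$(f_-,g_+)=S(g_-,f_+),\qquad \|S\|=O(1)\ \text{ in the norm (18)}.\tag{19}$$

## 5. The Riemann–Hilbert problem

In this section $k=1$ and $z_0=z_p$. We assume $\mathrm{Re}\,\beta\ge0$. The case $\mathrm{Re}\,\beta\le0$ follows by complex conjugation, with $\beta+1$ in place of $\beta-1$.

### 5.1 Exact formulas

Let $E_{12},E_{21}$ be matrix units, $\sigma_3=\mathrm{diag}(1,-1)$, and $e_1,e_2$ the unit column vectors. Put

$$J_0(s)=I+s\Phi E_{12},\qquad J_1(s)=I-s\gamma\Phi^{-1}E_{21},\qquad J_a=J_a(1).$$

We seek a rational matrix $Y$ with poles only at $0$ and $1$ and with $Y(\infty)=I$, such that $Z_0=YJ_0$ is regular at $0$ and $Z_1=YJ_1$ is regular at $1$. We also write $Z_{-1}=Z_\infty=Y$.

The conditions on the columns of $Y$ are

$$Y_1=e_1+\gamma[Y_2/\Phi]_1,\qquad Y_2=e_2-[\Phi Y_1]_0.$$

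Eliminating $Y_1$ gives a linear equation for $Y_2-e_2$ with operator $P_-MP_-$. Thus $Y$ exists and is unique, and $\det Y=1$.

Let $g=Mf$, and consider the row vector $r=(\gamma[f/\Phi]_1,\,f)$. Then $rJ_1$ is regular at $1$, and the second component of $rJ_0$ is $g$. So $\varpi=rY^{-1}$ has poles only at $0$ and $\infty$, and

$$\varpi=[(0,g_-)Z_0^{-1}]_0+[(0,f_+)Z_\infty^{-1}]_\infty,\qquad f=\varpi Z_\infty e_2,\qquad g=\varpi Z_0e_2.\tag{20}$$

By Cauchy's formula, the entries of $S$ are therefore, up to fixed signs, the Taylor coefficients at $(z',z)=(a,b)$ of the four kernels

$$\frac{\big(Z_a(z')^{-1}Z_b(z)\big)_{22}-\mathbf 1_{a=b}}{z-z'},\qquad a,b\in\{0,\infty\}.\tag{21}$$

Next we differentiate $\tau$. By (17),

$$P_-\Pi f=\mathop{\rm Res}_{z'=1}\frac{f(z')}{\Phi(z')}\,k_{z'},\qquad k_{z'}=\Big[\frac{\Phi(z)}{z-z'}\Big]_0.$$

Apply (20) with $g_-=k_{z'}$ and $f_+=0$. We have $(1,\Phi)Z_0^{-1}=(1,0)Y^{-1}$, and this row has its only pole at $0$. Hence

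$$\varpi(z)=(1,0)\,\frac{Y(z)^{-1}-Y(z')^{-1}}{z-z'},\qquad f(z')=-(Y^{-1}Y')_{12}(z').$$

Now take the trace of $(P_-MP_-)^{-1}P_-\Pi$. With $\partial=\partial/\partial\beta$ we find

$$\partial\log\tau=\mathop{\rm Res}_{z=1}\mathrm{tr}\,(Y^{-1}Y'\,\partial J_1J_1^{-1}).\tag{22}$$

For a scalar function $h$ define

$$\mathcal A_h[Z]=Z'Z^{-1}+hZ\sigma_3Z^{-1},\qquad \Theta_h[Z]=\mathrm{tr}\,(\mathcal A_h[Z]\,\partial Z\,Z^{-1}).$$

Take $h_0=\Phi'/2\Phi$. Right multiplication by $J_0$ or $J_1$ does not change $\mathcal A_{h_0}$. Hence $\Theta_{h_0}[Z_0]=\Theta_{h_0}[Y]$, while $\Theta_{h_0}[Z_1]-\Theta_{h_0}[Y]$ is the trace in (22). The rational function $\Theta_{h_0}[Y]$ is $O(z^{-2})$ at infinity, so the residue theorem gives

$$\partial\log\tau=\sum_{a=0,\pm1}\frac{n_a}2\,\mathrm{tr}\,(\sigma_3Z_a^{-1}\partial Z_a)\Big|_{z=a},\qquad (n_0,n_1,n_{-1})=(-N,\,x,\,L-x).\tag{23}$$

### 5.2 Steepest descent

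We have

$$\frac{\Phi'}{\Phi}=-\frac{(L-N)(z-z_0)(z-\bar z_0)}{z(1-z^2)}.$$

Rescale $\Phi$ by a positive constant so that $|\Phi(z_0)|=1$. This does not change $\Pi$. With $d=z_0-\bar z_0$, the definitions (3) and (4) give

$$\Phi(z_0)/\Phi(\bar z_0)=e^{-2\pi i\mu},\qquad |d|^2\,|(\log\Phi)''(z_0)|=\rho.\tag{24}$$

Consider the two discs on the Riemann sphere

$$D_0=\{|z|<|z_0|\},\qquad D_1=\Big\{\Big|\frac{1-z}{1+z}\Big|<\Big|\frac{1-z_0}{1+z_0}\Big|\Big\}.$$

Their boundaries cross at $z_0$ and $\bar z_0$. On $\partial D_0$, $\log|\Phi|$ is a strictly concave function of $\mathrm{Re}\,z$ with its maximum at $z_0$. The substitution $z\mapsto(1-z)/(1+z)$ turns $1/\Phi$ into a multiple of $\Phi$ with $N$ and $x$ exchanged. So, away from $z_0$ and $\bar z_0$, $\Phi$ is exponentially small in $n$ on $\partial D_0$, and $1/\Phi$ is exponentially small on $\partial D_1$.

The lens $D_0\cap D_1$ meets the interval $(0,1)$. Cut it along a symmetric arc from $\bar z_0$ to $z_0$ passing through this interval. With this cut put

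$$\delta=\delta_\beta=\Big(\frac{z-z_0}{z-\bar z_0}\Big)^\beta,\qquad\delta(\infty)=1.$$

The value of $\delta$ on the left of the cut is $t$ times its value on the right. Define $T=YQ\,\delta^{\sigma_3}$, where

$$Q=\begin{cases}I&\text{outside }D_0\cup D_1,\\ J_0&\text{in }D_0\setminus D_1,\\ J_1&\text{in }D_1\setminus D_0,\\ J_0J_1(1/t)&\text{in the left part of the lens},\\ J_1J_0(1/t)&\text{in the right part of the lens}.\end{cases}$$

The identity

$$J_0J_1(1/t)=J_1J_0(1/t)\,t^{-\sigma_3}\tag{25}$$

shows that $T$ has no jump on the cut. Also $T$ has no poles and $T(\infty)=I$. Its jumps are $\delta^{-\sigma_3}J_a(s)\delta^{\sigma_3}$ on $\partial D_a$, with $s=1$ or $s=1/t$. They are exponentially close to $I$ away from the saddle points.

We may displace the circles slightly, so that they keep a fixed distance from $0,\pm1,\infty$. Near each of these four points $a$, the matrix $Z_a$ equals $T\delta^{-\sigma_3}$ times a triangular factor. That factor equals $I$ at $a$ and is exponentially close to $I$ on a fixed neighbourhood of $a$.

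In a fixed small disc about $z_0$, define $\zeta$ by $\Phi=\Phi(z_0)e^{-\zeta^2/2}$. Bend the circles there onto the axes of the $\zeta$ plane, so that $\partial D_0\setminus D_1$ becomes $\zeta>0$. Write $\delta=\zeta^\beta e^{-\beta\ell}$, where $\ell$ is holomorphic in the disc. By (24), $\ell_0=\ell(z_0)$ satisfies $2\,\mathrm{Re}\,\ell_0=\log\rho$.

The local model is Weber's equation

$$\frac{d\Psi}{d\zeta}=\mathcal B\Psi,\qquad \mathcal B=\begin{pmatrix}-\zeta/2&\alpha_+\\-\alpha_-&\zeta/2\end{pmatrix},\qquad \alpha_+=\frac{i\,\Gamma(1-\beta)}{\sqrt{2\pi}},\qquad\alpha_-=-\frac{\beta}{\alpha_+}.$$

In each quadrant it has a solution $\Psi=W\zeta^{-\beta\sigma_3}e^{-\zeta^2\sigma_3/4}$ with

$$W=I+\frac1\zeta\begin{pmatrix}0&\alpha_+\\ \alpha_-&0\end{pmatrix}+\frac1{2\zeta^2}\begin{pmatrix}-\beta(\beta+1)&0\\0&\beta(\beta-1)\end{pmatrix}+O(\zeta^{-3}).\tag{26}$$

In the first and fourth quadrants, the first row of $\Psi$ consists of the parabolic cylinder functions $D_{-\beta}(\zeta)$ and $\alpha_+e^{\pm i\pi(\beta-1)/2}D_{\beta-1}(\mp i\zeta)$. The connection formula [19]

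$$D_{-\beta}(\zeta)=\frac{\Gamma(1-\beta)}{\sqrt{2\pi}}\big[e^{i\pi\beta/2}D_{\beta-1}(-i\zeta)+e^{-i\pi\beta/2}D_{\beta-1}(i\zeta)\big]$$

shows that the Stokes factor on $\zeta>0$ is $I+E_{12}$. The cyclic relation determines the other three factors uniquely, so they are the ones in (25). Consequently

$$P=\chi^{\sigma_3/2}\,W\,\chi^{-\sigma_3/2},\qquad \chi=\Phi(z_0)e^{2\beta\ell},\tag{27}$$

has the same jumps as $T$, and $TP^{-1}$ is holomorphic in the disc. In the conjugate disc we take $P(z;\beta)=\overline{P(\bar z;-\bar\beta)}$.

Put $R=T$ outside the two discs and $R=TP^{-1}$ inside. On their boundaries $|\zeta|\asymp n^{1/2}$, and on the upper one $|\chi|\asymp n^{\mathrm{Re}\,\beta}$. Hence $P=(I+O(n^{-1/2}))P^0$, where the triangular matrix $P^0$ keeps only the leading $12$ entry near $z_0$ and the leading $21$ entry near $\bar z_0$. These entries are $O(n^{-\eta})$. They have simple poles with residues

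$$\kappa=\frac{\alpha_+\Phi(z_0)e^{2\beta\ell_0}}{\zeta'(z_0)},\qquad\tilde\kappa=\frac{i\sqrt{2\pi}\;e^{2\beta\bar\ell_0}}{\Gamma(\beta)\,\Phi(\bar z_0)\,\overline{\zeta'(z_0)}}.$$

The problem with the jumps $P^0$ alone has an explicit solution $R^0$. Outside the discs its columns are

$$R^0_1=e_1+\frac{\tilde\kappa\,(e_2-\kappa e_1/d)}{(1+X)(z-\bar z_0)},\qquad 
R^0_2=e_2+\frac{\kappa\,(e_1+\tilde\kappa e_2/d)}{(1+X)(z-z_0)},\tag{28}$$

where, by (24) and $G(1+s)=\Gamma(s)G(s)$,

$$X=\frac{\kappa\tilde\kappa}{d^2}=e^{-2\pi i\mu}\rho^{2\beta-1}\frac{\Gamma(1-\beta)}{\Gamma(\beta)}=\frac{F(\beta-1)}{F(\beta)}.\tag{29}$$

The matrix $R(R^0)^{-1}$ has jumps $I+O(n^{-1/2})$. The small norm theorem [14] then gives

$$R=(I+O(n^{-1/2}))R^0.\tag{30}$$

The jumps are analytic, so this estimate holds up to the contours and may be differentiated in $z$. It persists within distance $1/\log n$ of our range of $\beta$, so a derivative in $\beta$ costs at most a factor $\log n$.

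Put $\vartheta=X/(1+X)$. From (28),

$$\big(R^0(z')^{-1}R^0(z)\big)_{22}=1+\frac{\vartheta\,d\,(z'-z)}{(z-z_0)(z'-\bar z_0)}.$$

Thus, on fixed neighbourhoods of $a,b\in\{0,\infty\}$,

$$\big(Z_a(z')^{-1}Z_b(z)\big)_{22}=(1-\vartheta)\frac{\delta_\beta(z)}{\delta_\beta(z')}+\vartheta\,\frac{\delta_{\beta-1}(z)}{\delta_{\beta-1}(z')}+O(n^{-1/2}).\tag{31}$$

### 5.3 The constant

Insert $Z_a(a)=R(a)\delta(a)^{-\sigma_3}$ into (23). At $a=0,1,-1$, the function $\partial\log\delta$ takes the values $2i\arg z_0$, $2i\arg(1-z_0)$ and $2i\arg(1+z_0)$. These contribute $2\pi i\mu$.

What remains is the sum of the residues of $\Theta_h[R]$ at $0,\pm1$, with $h=h_0-\delta'/\delta$. Up to exponentially small terms, this sum is minus the integral of $\Theta_h[R]\,dz/2\pi i$ around the two discs.

On the boundaries of the discs $R_{\rm out}=R_{\rm in}P$. Moreover

$$\mathcal A_h[P]=\chi^{\sigma_3/2}(\beta\ell'\sigma_3+\zeta'\mathcal B)\chi^{-\sigma_3/2}$$

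is holomorphic in the upper disc, and likewise in the lower one. Dropping the terms which are holomorphic inside, we get

$$\partial\log\tau=2\pi i\mu-\sum_{\rm discs}\oint\Big\{\Theta_h[P]+\mathrm{tr}\,(R_{\rm in}^{-1}R_{\rm in}'\,\partial P\,P^{-1})\Big\}\frac{dz}{2\pi i}+O(e^{-cn}).\tag{32}$$

We evaluate the two terms with errors $O(n^{-1/2}\log n)$.

By (27),

$$\Theta_h[P]=\mathrm{tr}\,\big[(\beta\ell'\sigma_3+\zeta'\mathcal B)\big(\ell\,(\sigma_3-W\sigma_3W^{-1})+\partial W\,W^{-1}\big)\big].$$

The part containing $\ell'$ is within the error. Use (26) together with

$$\mathcal B=W_\zeta W^{-1}-(\zeta/2+\beta/\zeta)W\sigma_3W^{-1}.$$

This gives

$$\mathrm{tr}\,\mathcal B(\sigma_3-W\sigma_3W^{-1})=\frac{2\beta}\zeta+O(\zeta^{-2}),$$

$$\mathrm{tr}\,\mathcal B\,\partial W\,W^{-1}=\frac{2\beta+\alpha_+\partial\alpha_--\alpha_-\partial\alpha_+}{2\zeta}+O(\zeta^{-2}).$$

With $\psi=\Gamma'/\Gamma$, the integral of $\Theta_h[P]$ around $z_0$ is therefore

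$$2\beta\ell_0+\beta-\tfrac12-\beta\psi(1-\beta).$$

By reflection, the integral around $\bar z_0$ is

$$2\beta\bar\ell_0+\beta+\tfrac12-\beta\psi(1+\beta).$$

Their sum is $2\beta\log\rho-\partial\log\big(G(1+\beta)G(1-\beta)\big)$.

In the second term of (32) we may replace $R$ and $P$ by $R^0$ and $P^0$, by (30). The integrals are then residues. From (28) they equal

$$-\frac{\tilde\kappa\,\partial\kappa}{d^2(1+X)}\ \text{ at }z_0,\qquad-\frac{\kappa\,\partial\tilde\kappa}{d^2(1+X)}\ \text{ at }\bar z_0.$$

Their sum is $-\partial\log(1+X)$.

Integrating (32) from $\beta=0$, where $\tau=1$ and $X=0$, we conclude that

$$\tau=F(\beta)\,(1+X)\,\big(1+O(n^{-1/2}\log n)\big).\tag{33}$$

## 6. Correlations of several points

### 6.1 The range $|\mathrm{Re}\,\beta_j|\le\frac12-\eta$

Up to sign, (16) is the determinant of the linear system $f_j=M_jf_{j-1}$, $1\le j\le k$, with $f_{0,+}=0$ and $f_{k,-}=0$. Bringing the $j$-th equation to the form (19) divides this determinant by $\tau_j$. The equations for $\mathbf f=(f_1,\dots,f_{k-1})$ then read $\mathbf f=\mathcal K\mathbf f$, where the blocks of $\mathcal K$ are blocks of the $S_j$. Hence

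$$C(\beta)=\tau_1\cdots\tau_k\,\det(1-\mathcal K),\tag{34}$$

with the sign fixed by $\beta=0$.

The coefficients of $z^i$ in $f_j$ with $i<-N_{j+1}$ or $i\ge L_j-N_j$ form a nilpotent triangular block of $\mathcal K$, and we discard them. The remaining monomials lie in both $V_{u_j}$ and $V_{u_{j+1}}$.

Since $A_{j+1}-A_j\ge\varepsilon$, there is a $\lambda<1$ such that

$$\frac{N_{j+1}}{N_j}\le\lambda^2,\qquad\frac{L_j-N_j}{L_{j+1}-N_{j+1}}\le\lambda^2.$$

By (18), $\omega_{j+1}(i)/\omega_j(i)\le\lambda^{i}$ for $i\ge0$, and $\omega_j(i)/\omega_{j+1}(i)\le\lambda^{|i|}$ for $i<0$. Give $z^i$ in $f_j$ the norm $\sqrt{\omega_j(i)\omega_{j+1}(i)}$. In the resulting orthonormal basis, (19) shows that the entries of $\mathcal K$ with powers $i,i'$ are $O(\lambda^{(|i|+|i'|)/2})$.

Define an infinite matrix $\mathcal K^0$ in the same way, but insert the main term of (31) into (21) and use $|z_j|^i$ in place of $\omega_j(i)$. These kernels are holomorphic off the circles of radius $|z_j|$, so the entries of $\mathcal K^0$ are $O(\lambda^{(|i|+|i'|)/4})$.

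For $|i|=O(\log n)$, (18) gives $\omega_j(i)=|z_j|^i(1+O(n^{-1}\log^2n))$. By (31) and Cauchy's estimate, corresponding entries of $\mathcal K$ and $\mathcal K^0$ then differ by $O(n^{-1/2}\Lambda^{|i|+|i'|})$, with $\Lambda$ independent of $\eta$. Use this bound for $|i|,|i'|\le c_1\log n$ with a small constant $c_1$, and use the geometric decay for the other entries. It follows that $\mathcal K-\mathcal K^0$ has trace norm $O(n^{-c})$, with $c$ independent of $\eta$. Both trace norms are bounded, so

$$\det(1-\mathcal K)=\det(1-\mathcal K^0)+O(n^{-c}).\tag{35}$$

The difference of the two kernels in (31), divided by $z-z'$, is

$$-\,d\;\frac{\delta_\beta(z)}{z-z_0}\cdot\frac1{\delta_\beta(z')(z'-\bar z_0)}.$$

This has rank one, so $\det(1-\mathcal K^0)$ is affine in each $\vartheta_j$. It therefore suffices to evaluate it when each kernel comes from a single function $\delta_{\beta_j}$, where $\beta_j$ is now arbitrary.

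In that case let $V_j$ be the formal Laurent series obtained by subtracting the expansion of $\log\delta_{\beta_j}$ at $\infty$ from its expansion at $0$. For $l\ge1$ its coefficients are

$$V_{j,l}=-\beta_j\,\frac{z_j^{-l}-\bar z_j^{-l}}l,\qquad V_{j,-l}=\beta_j\,\frac{z_j^l-\bar z_j^l}l.$$

First truncate each $V_j$ to a Laurent polynomial. The scalar version of (20) shows that the kernel then describes the operator (19) for multiplication by $e^{V_j}$.

Write $\mathsf T(f)=P_-fP_-$, and eliminate $f_1,f_2,\dots$ in turn. Eliminating $f_{j-1}$ contributes, with $U=V_1+\dots+V_{j-1}$, the factor

$$\det\big[\mathsf T(e^{V_j})^{-1}\,\mathsf T(e^{U+V_j})\,\mathsf T(e^U)^{-1}\big]=\exp\sum_{l\ge1}l\,U_l\,V_{j,-l}.$$

This is the operator form of Szegő's theorem [20]. It follows from Wiener–Hopf factorization and the identity $\det(e^ae^be^{-a}e^{-b})=e^{\mathrm{tr}[a,b]}$.

The bounds on the entries of $\mathcal K^0$ hold uniformly in the truncation, which may therefore be removed. Since $|z_j|<|z_i|$ for $i<j$, the series converge and

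$$\det(1-\mathcal K^0)=\exp\sum_{i<j}\sum_{l\ge1}l\,V_{i,l}V_{j,-l}=\prod_{i<j}\Big|\frac{z_i-z_j}{z_i-\bar z_j}\Big|^{2\beta_i\beta_j}.\tag{36}$$

Now combine (29) and (33)–(36), using $(1+X)(1-\vartheta)=1$ and $(1+X)\vartheta=X$. This gives (6) with each $\nu_j$ restricted to $0$ and to the sign opposite to that of $\mathrm{Re}\,\beta_j$. The omitted terms have relative size $O(n^{-1})$. So (6) holds for $|\mathrm{Re}\,\beta_j|\le\frac12-\eta$, with an exponent $c$ independent of $\eta$.

### 6.2 Extension to $|\mathrm{Re}\,\beta_j|=\frac12$

The function

$$\mathcal E(\beta)=\Big[C(\beta)-\sum_\nu F(\beta+\nu)\Big]\prod_j\rho_j^{\beta_j^2}e^{-2\pi i\beta_j\mu_j}$$

is entire. From (1) we have $|C(\beta)|\le C(i\,\mathrm{Im}\,\beta)$, and section 6.1 estimates the right side. It follows that $\mathcal E=O(n^k)$ for $|\mathrm{Re}\,\beta_j|\le1$ and $|\mathrm{Im}\,\beta_j|\le K+1$.

Fix $\beta$ with $|\mathrm{Re}\,\beta_j|\le\frac12$ and $|\mathrm{Im}\,\beta_j|\le K$, and consider $\mathcal E(i\,\mathrm{Im}\,\beta+s\,\mathrm{Re}\,\beta)$ as a function of the complex variable $s$. It is $O(n^{-c})$ on $|s|=1-2\eta$ by section 6.1, and it is $O(n^k)$ on $|s|=2$. Hadamard's three circles theorem at $s=1$ gives

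$$\mathcal E(\beta)=O\big(n^{-c(1-\theta)+k\theta}\big),\qquad\theta=\frac{-\log(1-2\eta)}{\log2-\log(1-2\eta)}.$$

Since $c$ does not depend on $\eta$, the exponent is negative for small $\eta$. This completes the proof of (6).

## References

[1] C. Kim, S. Yoo, J. Choi, H.Y. Kwon and C. Won, Boundary-controlled algebraic vorticity order in Shakti artificial spin ice, arXiv:2611.36877.

[2] W. Jockusch, J. Propp and P. Shor, Random domino tilings and the arctic circle theorem, arXiv:math/9801068.

[3] H. Cohn, N. Elkies and J. Propp, Local statistics for random domino tilings of the Aztec diamond, Duke Math. J. 85 (1996) 117–166.

[4] K. Johansson, Non-intersecting paths, random tilings and random matrices, Probab. Theory Relat. Fields 123 (2002) 225–280; The arctic circle boundary and the Airy process, Ann. Probab. 33 (2005) 1–30.

[5] S. Chhita, K. Johansson and B. Young, Asymptotic domino statistics in the Aztec diamond, Ann. Appl. Probab. 25 (2015) 1232–1278.

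[6] A. Bufetov and V. Gorin, Fluctuations of particle systems determined by Schur generating functions, Adv. Math. 338 (2018) 702–781.

[7] H. Pinson, Rotational invariance and discrete analyticity in the 2d dimer model, Comm. Math. Phys. 245 (2004) 355–382.

[8] J. Dubédat, Dimers and families of Cauchy–Riemann operators I, J. Amer. Math. Soc. 28 (2015) 1063–1167.

[9] E.L. Basor and C.A. Tracy, The Fisher–Hartwig conjecture and generalizations, Physica A 177 (1991) 167–173.

[10] P. Deift, A. Its and I. Krasovsky, Asymptotics of Toeplitz, Hankel, and Toeplitz+Hankel determinants with Fisher–Hartwig singularities, Ann. of Math. 174 (2011) 1243–1299.

[11] A. Its and I. Krasovsky, Hankel determinant and orthogonal polynomials for the Gaussian weight with a jump, Contemp. Math. 458 (2008) 215–247.

[12] P. Bourgade and H. Falconet, Liouville quantum gravity from random matrix dynamics, arXiv:2206.03029.

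[13] A.R. Its, A.G. Izergin, V.E. Korepin and N.A. Slavnov, Differential equations for quantum correlation functions, Int. J. Mod. Phys. B 4 (1990) 1003–1037.

[14] P. Deift and X. Zhou, A steepest descent method for oscillatory Riemann–Hilbert problems, Ann. of Math. 137 (1993) 295–368.

[15] M. Bertola, The dependence on the monodromy data of the isomonodromic tau function, Comm. Math. Phys. 294 (2010) 539–579.

[16] A.R. Its, O. Lisovyy and A. Prokhorov, Monodromy dependence and connection formulae for isomonodromic tau functions, Duke Math. J. 167 (2018) 1347–1432.

[17] M. Duits, On global fluctuations for non-colliding processes, Ann. Probab. 46 (2018) 1279–1350.

[18] T.T. Wu, Theory of Toeplitz determinants and the spin correlations of the two-dimensional Ising model I, Phys. Rev. 149 (1966) 380–401.

[19] NIST Digital Library of Mathematical Functions, Chapter 12.

[20] H. Widom, Asymptotic behavior of block Toeplitz matrices and determinants II, Adv. Math. 21 (1976) 1–29.
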